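\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{palatino}
\usepackage{indentfirst}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[nohead,margin=1in]{geometry}
\usepackage{float}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Robust Regulation of Consumer Data: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Higueras (2023) shows that consumer data can never lower consumer surplus under monopoly pricing exactly when every group it identifies exceeds an explicit size. I give a short, self-contained proof of this theorem. The original decomposition into extreme markets, and the four lemmas that analyze it, are replaced by one rule: admit consumers to a group from the highest valuation down, subject to a \textit{cap on revenue}.
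\end{abstract}

\section{Introduction}
\noindent A firm that can tell groups of consumers apart can charge them different prices. Whether consumers gain or lose depends on how group membership is related to willingness to pay, and a regulator seldom knows that relation. Which data can she release without putting consumer surplus at risk?

\citet{higueras} answers this question for a regulator who knows the distribution of valuations and the size of each group, but nothing about their correlation. Consumer surplus is guaranteed not to fall if and only if every group is larger than a threshold $\underline{\lambda}$, which he gives in closed form.

The difficult direction is necessity. Given a group of size at most $\underline{\lambda}$, one must populate it so that its price rises while no other price falls. The original proof, the only one I know of, splits the market into a sequence of extreme markets using the algorithm of \citet{bbm}. Three inductive lemmas then track the order in which the algorithm exhausts valuations, and a fourth adds up the weights of the relevant extreme markets to obtain $\underline{\lambda}$.

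In this paper, I write the harmful group down directly. Let $R$ be the most that the monopolist can earn by pricing above the uniform monopoly price. Go through the valuations from the top, and at each one admit as many consumers as possible without letting that price earn more than $R$ in the group. Wherever someone is left out, the price earns exactly $R$. This one property determines both the size of the group and the price paid by everyone else. The proof of Theorem~\ref{thm:main} uses nothing further, cites no outside result, and keeps the original hypotheses and conclusion. It also covers a regulator who values profits, as long as she puts some positive weight on consumers (Proposition~\ref{prop:alpha}).

Section~\ref{sec:literature} discusses earlier work, and Section~\ref{sec:model} sets out the model. Section~\ref{sec:results} contains the whole proof. Section~\ref{sec:extensions} treats weighted objectives, and Section~\ref{sec:conclusion} concludes.

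\subsection{Related Literature}\label{sec:literature}
\noindent The model and the theorem are due to \citet{higueras}. I also keep two parts of his argument: the proof of sufficiency, which I only condense, and the plan of harming one group while spreading the remaining consumers evenly over the others. My contribution is the direct construction of that group and its verification. Appendix~\ref{sec:appendix} shows that, at the threshold, it is the same group that he obtains by pooling extreme markets.

The idea of removing consumers so that revenue falls by the same amount at every surviving valuation, which keeps the uniform price optimal, comes from \citet{bbm}. \citet{munagala} adapt their procedure to regulated prices, and \citet{kuang} merge the markets it produces in order to build strategy-proof segmentations. These constructions remove equal-revenue markets one after another. In contrast, I fix the total revenue to be removed in advance and visit each valuation once.

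Filling coordinates in order under nested capacity constraints is an instance of the greedy method of \citet{edmonds}, although I need none of his results. Related devices appear in work on price discrimination. \citet{haghpanah} form segments by adding consumers from the lowest valuation upward, and \citet{thereze} use iso-revenue curves to bound the demand of a segment.

\section{Model}\label{sec:model}
\noindent The setting is that of \citet{higueras}. A monopolist (he) with zero costs faces a unit mass of unit-demand consumers, whose valuations lie in $V=\{v_1,\dots,v_K\}$, with $0<v_1<\dots<v_K$. The share with valuation $v_k$ is $x^*_k\geq 0$.

A \textit{group} is a nonzero vector $y\in\mathbb{R}^K_+$. Write $\bar y_k=\sum_{j\geq k}y_j$, so that $\bar y_1$ is the \textit{mass} of $y$. The price $v_k$ \textit{earns} $v_k\bar y_k$ in $y$, and it is \textit{optimal} for $y$ if no price in $V$ earns more. Note that an optimal price $v_k$ must have $y_k>0$: otherwise it earns either nothing or less than $v_{k+1}$.

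The \textit{uniform monopoly price} $v_{i^*}$ is the highest optimal price for $x^*$. It yields profit and consumer surplus
\[
\pi^*=v_{i^*}\bar x^*_{i^*},\qquad u^*=\sum_{k}x^*_k\,(v_k-v_{i^*})^+ .
\]
As in the original paper, assume $u^*>0$, so that some consumers have valuations above $v_{i^*}$.

\subsection{Data}
\noindent A \textit{covariate} is a vector $f=(f_1,\dots,f_n)$ of positive numbers with sum one, where $f_s$ is the share of consumers who carry \textit{label} $s$. A \textit{segmentation} $\sigma$ gives a probability distribution $\sigma(\cdot\mid s)$ over valuations for each label, called \textit{segment} $s$. It is \textit{feasible}, written $\sigma\in\Sigma(f)$, if $\sum_s f_s\,\sigma(\cdot\mid s)=x^*$.

\subsection{Value of Data}
\noindent The monopolist knows $\sigma$ and charges each segment $s$ its highest optimal price, $v_{i^*_s}$. Consumer surplus is then
\[
\underline{u}(\sigma,f)=\sum_s f_s\sum_k\sigma(k\mid s)\,(v_k-v_{i^*_s})^+ .
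\]
By feasibility, this expression becomes $u^*$ when every $v_{i^*_s}$ is replaced by $v_{i^*}$.

\subsection{Regulation}
\noindent A regulator (she) knows $x^*$ and $f$ but not $\sigma$, and ranks covariates by $\inf_{\sigma\in\Sigma(f)}\underline{u}(\sigma,f)$. This value never exceeds $u^*$, because all segments may equal $x^*$, and the covariate with a single label attains $u^*$. Hence $f$ is worst-case optimal exactly when $\underline{u}(\sigma,f)\geq u^*$ for every $\sigma\in\Sigma(f)$.

\section{Results}\label{sec:results}
\noindent Define
\[
R=\max_{k>i^*}\;v_k\bar x^*_k,
\qquad
\underline{\lambda}=\min_{j\leq i^*}\left\{\frac{R}{v_j}+1-\bar x^*_j\right\}.
\]
Since $v_{i^*}$ is the highest optimal price, $R<\pi^*$. Taking $j=i^*$ then shows that $\underline{\lambda}<1$.

\begin{theorem}[\citealp{higueras}]\label{thm:main}
A covariate $f$ satisfies $\underline{u}(\sigma,f)\geq u^*$ for all $\sigma\in\Sigma(f)$ if and only if $f_s>\underline{\lambda}$ for all labels $s$.
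\end{theorem}

\begin{proof}[If direction of Theorem~\ref{thm:main}]
If $\underline{u}(\sigma,f)<u^*$, some segment $s$ pays a price $v_k>v_{i^*}$. Let $y=f_s\,\sigma(\cdot\mid s)\leq x^*$. For every $j$, optimality of $v_k$ gives $v_j\bar y_j\leq v_k\bar y_k\leq v_k\bar x^*_k\leq R$. Therefore
\[
f_s=\bar y_j+\sum_{i<j}y_i\leq\frac{R}{v_j}+1-\bar x^*_j ,
\]
and minimizing over $j\leq i^*$ gives $f_s\leq\underline{\lambda}$.
\end{proof}

\begin{proof}[Only if direction of Theorem~\ref{thm:main}]
Suppose that $f_s\leq\underline{\lambda}$. Set $y_k=x^*_k$ for $k>i^*$, and then
\begin{equation}\label{eq:rule}
y_k=\min\left\{x^*_k,\;\frac{R}{v_k}-\bar y_{k+1}\right\}
\qquad\text{for }k=i^*,i^*-1,\dots,1 .
\end{equation}
Let $z=x^*-y\geq 0$ collect the consumers left out. By the definition of $R$ for $k>i^*$, and by \eqref{eq:rule} for $k\leq i^*$,
\begin{equation}\label{eq:cap}
v_k\bar y_k\leq R\quad\text{for all }k,\quad\text{with equality whenever }z_k>0 .
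\end{equation}
In particular $\bar y_{k+1}\leq R/v_{k+1}\leq R/v_k$ in \eqref{eq:rule}, so $y\geq 0$. Also $z_{i^*}>0$, since otherwise $v_{i^*}$ would earn $\pi^*>R$ in $y$. Property \eqref{eq:cap} now has three consequences.
\begin{enumerate}[label=(\roman*)]
\item \textit{Both $v_{i^*}$ and some higher price are optimal for $y$.} No price earns more than $R$ in $y$. The price $v_{i^*}$ earns $R$ because $z_{i^*}>0$, and so does the higher price that attains the maximum defining $R$.
\item \textit{The price $v_{i^*}$ is optimal for $z$.} Only prices $v_k$ with $z_k>0$ can be optimal. These include $v_{i^*}$, and each earns $v_k\bar x^*_k-R$ in $z$, which is largest at $k=i^*$.
\item \textit{The mass of $y$ is at least $\underline{\lambda}$.} Let $j\leq i^*$ be the lowest index with $z_j>0$. Then $y$ contains all consumers with valuations below $v_j$, so $\bar y_1=R/v_j+1-\bar x^*_j\geq\underline{\lambda}$.
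\end{enumerate}
By (iii), $t=f_s/\bar y_1$ lies in $(0,1]$. Give label $s$ to $ty$, and spread the rest evenly over the other labels:
\[
\sigma(\cdot\mid s)=\frac{ty}{f_s},
\qquad
\sigma(\cdot\mid s')=\frac{z+(1-t)y}{1-f_s}\quad\text{for }s'\neq s .
\]
The two numerators are nonnegative, add up to $x^*$, and have masses $f_s$ and $1-f_s>0$. Thus $\sigma\in\Sigma(f)$. Earnings are linear in the group, so by (i) and (ii), $v_{i^*}$ is optimal in every segment. As the monopolist picks the highest optimal price, no segment pays less than $v_{i^*}$. By (i), segment $s$ pays strictly more, and it contains a positive mass of consumers with valuations above $v_{i^*}$. Hence $\underline{u}(\sigma,f)<u^*$.
\end{proof}

The next example illustrates the rule and shows why it runs from the top down.

\begin{example}
Let $V=\{1,2,3,4,5\}$, and let $x^*$ be as in Table~\ref{tab:example}. The uniform monopoly price is $4$, with $u^*=0.12$, $R=0.60$ and $\underline{\lambda}=0.45$.

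\begin{table}[H]
\centering
\caption{The groups $y$ and $z$ (all entries in hundredths)}\label{tab:example}
\begin{tabular}{c|ccccc|ccccc}
\hline
 & \multicolumn{5}{c|}{Mass at valuation} & \multicolumn{5}{c}{Earnings at price}\\
 & 1 & 2 & 3 & 4 & 5 & 1 & 2 & 3 & 4 & 5\\
\hline
$y$ & 15 & 10 & 5 & 3 & 12 & 45 & 60 & 60 & 60 & 60\\
$z$ & 0 & 17 & 9 & 29 & 0 & 55 & 110 & 114 & 116 & 0\\
\hline
$x^*$ & 15 & 27 & 14 & 32 & 12 & 100 & 170 & 174 & 176 & 60\\
\hline
\end{tabular}
\end{table}

The cap binds at valuations $4$, $3$ and $2$, while at valuation $1$ the consumers run out first. Under the covariate $f=(0.45,0.55)$, the monopolist charges $5$ to $y$ and $4$ to $z$, and consumer surplus falls to zero.

Suppose instead that the consumers with valuation $5$ were pooled with those who have the lowest valuations, giving $(0.15,0.18,0,0,0.12)$. This group also has mass $0.45$ and pays $5$. However, everyone else would then pay $3$, and consumer surplus would rise to $0.32$. Filling from the top rules out such an offsetting price cut.
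\end{example}

\section{Extensions}\label{sec:extensions}
\noindent Let $\underline{\pi}(\sigma,f)=\sum_s f_s\,v_{i^*_s}\sum_{k\geq i^*_s}\sigma(k\mid s)$ denote profit. \citet[Section~4]{higueras} shows that the threshold is unchanged when the regulator puts weight $\alpha\geq 1/2$ on consumer surplus and $1-\alpha$ on profit. Any positive weight is enough.

\begin{proposition}\label{prop:alpha}
Fix $\alpha\in(0,1]$. A covariate $f$ satisfies
\[
\alpha\,\underline{u}(\sigma,f)+(1-\alpha)\,\underline{\pi}(\sigma,f)\geq\alpha u^*+(1-\alpha)\pi^*
\quad\text{for all }\sigma\in\Sigma(f)
\]
if and only if $f_s>\underline{\lambda}$ for all labels $s$.
\end{proposition}

\begin{proof}
The monopolist can always charge $v_{i^*}$ to everyone, so $\underline{\pi}(\sigma,f)\geq\pi^*$. Sufficiency thus follows from Theorem~\ref{thm:main}. If some $f_s\leq\underline{\lambda}$, take the segmentation built in the proof of that theorem. There $v_{i^*}$ is optimal in every segment, so $\underline{\pi}(\sigma,f)=\pi^*$, whereas $\underline{u}(\sigma,f)<u^*$.
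\end{proof}

\section{Conclusion}\label{sec:conclusion}
\noindent Both directions of Theorem~\ref{thm:main} come from the same revenue cap. In a group that pays more than the uniform monopoly price, no price can earn more than $R$, and this limits its mass to $\underline{\lambda}$. Filling a group from the top under that cap reaches the limit and leaves the uniform price optimal for the remaining consumers.

\appendix
\section{Relation to the Extreme-Market Construction}\label{sec:appendix}
\noindent This appendix compares the two constructions and is not used in any proof above.

An extreme market is one in which every valuation in the support is an optimal price. The algorithm of \citet{bbm} repeatedly removes the largest possible multiple of the extreme market whose support is that of the remaining consumers. Let $v_h$ be the highest price above $v_{i^*}$ that earns $R$ in $x^*$. For a label of mass $\underline{\lambda}$, \citet{higueras} uses the sum $Y$ of the pieces removed until valuation $v_h$ is exhausted.

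Let $r$ be the sum of the optimal earnings of these pieces. No price earns more than $r$ in $Y$. The valuation $v_h$, and any valuation that $Y$ does not exhaust, lies in the support of every piece and so earns exactly $r$. The first lemma of his Appendix~A shows that $Y$ also exhausts all valuations above $v_h$, which gives $r=R$. Hence $Y\leq x^*$ satisfies \eqref{eq:cap}, with $x^*-Y$ in place of $z$. This forces $Y_k=\min\{x^*_k,\,R/v_k-\bar Y_{k+1}\}$ for every $k$, where $\bar Y_{K+1}=0$. The same recursion holds for $y$, so $Y=y$. For a smaller label he stops the algorithm early, whereas I scale $y$ down.

\end{document}
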